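# Hot spots on lip domains by projection onto increasing functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy and Rohleder proved that on their lip domains in $\mathbb R^d$ every second Neumann eigenfunction is strictly monotone or constant in each coordinate direction. We give a short scalar proof. The $L^2$ projection onto the cone of increasing functions maps the second eigenspace into itself, and this follows from a comparison principle for the ordinary differential equation $w-\varepsilon w''=f$. The proof does not need piecewise smoothness of the boundary. It also gives their theorem on symmetric domains, and their theorem on mixed boundary conditions under a condition on the Dirichlet face. An example shows that this condition cannot be dropped.

## 1. Introduction

A *domain* is a bounded connected open set $\Omega\subset\mathbb R^d$, $d\ge2$. Functions are real, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega)$. Let $\mu$ be the first positive Neumann eigenvalue and $E$ its eigenspace. Rauch's hot spots problem asks whether the nonzero elements of $E$ attain their extrema only on $\partial\Omega$.

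Following Kennedy and Rohleder [KR], call a Lipschitz domain a *lip domain* if its outer unit normal $\nu$ has, almost everywhere, at most one positive and at most one negative entry. Equivalently,
$$\nu_i\nu_j\le0\quad\text{a.e. on }\partial\Omega,\text{ for all }i\ne j.\tag{L}$$
Their definition allows a preliminary rotation, which we assume has been made. The *uniform exterior ball condition* says that, for some $r>0$, every boundary point lies on the boundary of an open ball of radius $r$ disjoint from $\Omega$.

### Previous results

Bañuelos and Burdzy [BB] and Atar [A] used coupled Brownian motions to show that the heat flow on certain domains preserves a cone of monotone functions. This produces *one* monotone element of $E$. Atar and Burdzy [AB1] treated *every* element of $E$ on planar lip domains, and Rohleder [Ro] found a variational proof using vector fields. Yang [Y] treated a class of lip domains in higher dimensions.

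The strongest result for higher-dimensional lip domains that I know is [KR, Theorem 1.4]. It is Theorem 1 below for piecewise $C^\infty$ lip domains with the uniform exterior ball condition. I know of no other proof in that generality. Hua and Sun [HS] adapted the method to Gaussian space.

In 2026 the hot spots property was proved for smooth simply connected planar domains [O], and then for Lipschitz ones [Ba, DJYZ]. These arguments are two-dimensional. The property fails for some starlike domains in $\mathbb R^3$ [AB2] and some convex domains in high dimension [dDP].

### What is new

Our proof uses only one geometric property of $\Omega$.

> **(R)** If $i\neq j$, $st>0$, and the segments $[x,x+se_i]$ and $[x,x+te_j]$ lie in $\Omega$, then so does the closed rectangle that they span.

**Theorem 1.** *Let $\Omega$ be a lip domain satisfying the uniform exterior ball condition. More generally, let $\Omega$ be any domain with property* (R) *for which $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. Then, for every $\psi\in E$ and every $i$,*
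$$\partial_i\psi>0\text{ in }\Omega,\qquad\text{or}\qquad\partial_i\psi<0\text{ in }\Omega,\qquad\text{or}\qquad\partial_i\psi\equiv0 .$$
*In particular, a nonzero $\psi\in E$ has no critical point in $\Omega$, so its extrema can be attained only on $\partial\Omega$.*

The eigenvalue need not be simple. The main contribution is the proof, which occupies Sections 2–4.

The proof in [KR] constructs a Laplacian on vector fields with a boundary curvature term. It requires $H^2$ regularity up to the boundary, a capacity argument at the edges, a Helmholtz decomposition, and a structure lemma for curved faces. None of these is used here. Besides basic Sobolev space theory, we need only projection onto a convex cone, the Rayleigh principle, interior smoothness of eigenfunctions, and the strong maximum principle.

The class of domains is also larger. Every set closed under coordinatewise maximum and minimum has property (R). This includes every set defined by inequalities $F(x_i,x_j)<0$, where each $F$ is nondecreasing in one variable and nonincreasing in the other. After a rotation by $\pi/4$, all planar lip domains of [AB1] have this form, including those without exterior balls.

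Section 5 treats the other two hot spots theorems of [KR]. We prove their Theorem 1.6, on symmetric domains, in full. Their Theorem 1.7, which allows one Dirichlet face, is false as stated in the arXiv version, because that face may join a Neumann face tangentially. We prove it whenever this does not happen, and give a counterexample in the tangential case.

**Sources of the ideas.** The use of an invariant cone of monotone functions comes from [BB, A]. Working one coordinate at a time imitates monotone Glauber dynamics [Ho, N]. Lemma 3 is an instance of a classical principle relating invariant convex sets to energy [BS, Ou]. The decomposition along a cone and its dual is Moreau's [M]; Gazzola and Grunau [GG] used it as a substitute for positive and negative parts.

## 2. Lip domains have the rectangle property

**Lemma 1.** *A lip domain satisfying the uniform exterior ball condition has property* (R).

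*Proof.* The boundary points at which there is a tangent plane and (L) holds are dense in $\partial\Omega$. At such a point $z$ the exterior ball must be $B(z+r\nu(z),r)$. Taking limits, *every* $z\in\partial\Omega$ has an exterior ball $B(z+rn,r)$ with $|n|=1$ and $n_in_j\le0$ for $i\ne j$.

Consequently, if $\Phi\in C^1(\mathbb R^d)$ attains its minimum over $\mathbb R^d\setminus\Omega$ at $z$, then
$$\partial_i\Phi(z)\,\partial_j\Phi(z)\le0\qquad(i\ne j).\tag{1}$$
Indeed, if $z\notin\overline\Omega$, then $\nabla\Phi(z)=0$. If $z\in\partial\Omega$, then $z$ minimizes $\Phi$ on the sphere $\partial B(z+rn,r)$, so $\nabla\Phi(z)$ is a multiple of $n$.

Let $Q$ be the rectangle in (R). Replacing $\Omega$ by $-\Omega$ if necessary, assume $s,t>0$. Suppose that $Q\not\subset\Omega$, and let $z^m$ minimize the coercive $C^1$ function
$$\Phi_m(z)=z_i+z_j+m\operatorname{dist}(z,Q)^2$$
over $\mathbb R^d\setminus\Omega$. Comparison with a point of $Q\setminus\Omega$ bounds the minima from above, so $\operatorname{dist}(z^m,Q)\to0$ as $m\to\infty$.

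A subsequence therefore converges to a point of $Q\setminus\Omega$, which cannot lie on either of the two given sides. Hence $z^m_i>x_i$ and $z^m_j>x_j$ for some $m$. In that region $\operatorname{dist}(z,Q)$ is nondecreasing in $z_i$ and in $z_j$. Thus $\partial_i\Phi_m(z^m)\ge1$ and $\partial_j\Phi_m(z^m)\ge1$, contradicting (1). ∎

From now on, $\Omega$ has property (R).

## 3. Projection onto increasing functions

Call $f:\Omega\to\mathbb R$ *increasing* if $f(x)\le f(x+te_i)$ whenever $1\le i\le d$, $t>0$ and $[x,x+te_i]\subset\Omega$. Let $K$ be the $L^2$ closure of the set of bounded increasing Borel functions. It is a closed convex cone, and its elements have nonnegative distributional partial derivatives. Conversely, truncation shows that $K$ contains every function in $C^1(\Omega)\cap L^2(\Omega)$ with nonnegative partial derivatives.

Let $Pf$ be the point of $K$ nearest to $f$, and let
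$$K^*=\{k\in L^2(\Omega):\langle k,v\rangle\ge0\text{ for all }v\in K\}.$$
As for every closed convex cone in a Hilbert space,
$$Pf-f\in K^*,\qquad\langle Pf-f,Pf\rangle=0.\tag{2}$$

Fix $i$ and $\varepsilon>0$. An *$i$-chord* is a connected component of the intersection of $\Omega$ with a line parallel to $e_i$. For $f\in L^2(\Omega)$, define $w=Tf$ by solving, on almost every $i$-chord $(a,b)$,
$$w-\varepsilon w''=f,\qquad w'(a)=w'(b)=0.\tag{3}$$
The solution is an average of $f$ against a positive Green kernel that depends continuously on $a$ and $b$. The endpoints of the chord through $x$ are semicontinuous functions of $x$, so $w$ is measurable.

Integration by parts on the chords and Fubini's theorem give $\|w\|^2+2\varepsilon\|\partial_iw\|^2\le\|f\|^2$, and
$$\langle w-f,v\rangle+\varepsilon\langle\partial_iw,\partial_iv\rangle=0\qquad\text{whenever }v,\ \partial_iv\in L^2(\Omega).\tag{4}$$

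**Lemma 2.** $TK\subset K$.

*Proof.* Since $T$ is a linear contraction, it suffices to consider a bounded increasing Borel function $f$. Then $w=Tf$ is defined everywhere, bounded and Borel. On each chord it is $C^{1,1}$ up to the endpoints. We show that it is increasing.

*Along a chord.* Consider a maximal interval on which $w'<0$. There $\varepsilon w''=w-f$ is decreasing, so $w'$ is concave. Since $w'$ vanishes at both ends, $w'\ge0$ on the interval, a contradiction. Hence $w'\ge0$ on every chord.

*Across chords.* Let $y=x+te_j$, where $j\ne i$, $t>0$ and $[x,y]\subset\Omega$. Write the restrictions of $w$ to the chords through $x$ and $y$ as
$$w_0(s)=w(x+se_i),\quad a_0<s<b_0,\qquad\quad w_1(s)=w(y+se_i),\quad a_1<s<b_1.$$
Apply (R) at the corner $x$ when $s>0$, and at the corner $y$ when $s<0$. This gives
$$[x,y]+se_i\subset\Omega\qquad\text{for }a_1<s<b_0.\tag{5}$$
Therefore $a_0\le a_1<0<b_0\le b_1$, and $f(x+se_i)\le f(y+se_i)$ on $(a_1,b_0)$. By (3) and $w_0',w_1'\ge0$, the difference $u=w_0-w_1$ satisfies
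$$u\le\varepsilon u''\ \text{ a.e. on }(a_1,b_0),\qquad u'(a_1)\ge0,\qquad u'(b_0)\le0.$$
Multiplying by $u_+=\max(u,0)$ and integrating gives
$$\int_{a_1}^{b_0}\Big(u_+^2+\varepsilon\,|(u_+)'|^2\Big)\,ds\le\varepsilon\big[u'u_+\big]_{a_1}^{b_0}\le0.\tag{6}$$
Thus $u(0)\le0$, that is, $w(x)\le w(y)$. ∎

**Lemma 3.** *If $f\in H^1(\Omega)$ and $g=Pf$, then $g\in H^1(\Omega)$ and $\|\nabla g\|^2\le\langle\nabla f,\nabla g\rangle$.*

*Proof.* Fix $i$ and put $w=Tg$. By Lemma 2, $w\in K$, so (2) gives $\langle w-g,g-f\rangle\ge0$. Apply (4), with $g$ in place of $f$, to $v=w-f=(w-g)+(g-f)$. We obtain
$$\varepsilon^{-1}\|w-g\|^2+\|\partial_iw\|^2\le\langle\partial_if,\partial_iw\rangle .$$
Hence $\|\partial_iw\|\le\|\partial_if\|$, and $w\to g$ in $L^2$ as $\varepsilon\to0$. It follows that $\partial_ig\in L^2$ and that $\partial_iw\to\partial_ig$ weakly. By weak lower semicontinuity, $\|\partial_ig\|^2\le\langle\partial_if,\partial_ig\rangle$. Now sum over $i$. ∎

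## 4. Proof of Theorem 1

By Lemma 1 and Rellich's theorem, it suffices to prove the more general statement. Recall that $\langle\nabla\psi,\nabla v\rangle=\mu\langle\psi,v\rangle$ for $\psi\in E$ and $v\in H^1(\Omega)$.

**Step 1: $P$ maps $E$ into $E$.** Let $\psi\in E$ and $g=P\psi$. Since $\pm1\in K$, (2) gives $\int g=\int\psi=0$. By Lemma 3 and (2),
$$\|\nabla g\|^2\le\langle\nabla\psi,\nabla g\rangle=\mu\langle\psi,g\rangle=\mu\|g\|^2 .$$
The Rayleigh principle gives $g\in E$.

**Step 2: if $p\in E\cap K$, then each $\partial_ip$ is everywhere positive or identically zero.** The function $\partial_ip$ is smooth and nonnegative in $\Omega$, and $-\Delta\partial_ip=\mu\,\partial_ip\ge0$. Apply the strong maximum principle.

**Step 3: $E\cap K^*\subset K$.** Let $k\in E\cap K^*$. Put $p=Pk\in E\cap K$ and $q=p-k$. By (2), $q\in K^*$ and $\langle q,p\rangle=0$.

Let $\ell\in K$ be the sum of those coordinate functions $x_j$ for which $\partial_jp\equiv0$. Then $\mu\langle p,\ell\rangle=\langle\nabla p,\nabla\ell\rangle=0$, so
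$$\langle q,p+\ell\rangle=-\langle k,\ell\rangle\le0 .$$
By Step 2, all partial derivatives of $p+\ell$ are strictly positive in $\Omega$. Thus, given $\varphi\in C_c^\infty(\Omega)$, both functions $p+\ell\pm\delta\varphi$ belong to $K$ for small $\delta>0$. Hence
$$0\le\langle q,p+\ell\pm\delta\varphi\rangle\le\pm\delta\langle q,\varphi\rangle .$$
So $q=0$, and $k=p\in K$.

**Step 4: conclusion.** Let $\psi\in E$, and write $\psi=g-k$ with $g=P\psi$. By (2) and Steps 1 and 3, both $g$ and $k$ lie in $E\cap K$, and
$$\sum_i\int_\Omega\partial_ig\,\partial_ik=\mu\langle g,k\rangle=0 .$$
By Step 2, for each $i$ at least one of $\partial_ig$ and $\partial_ik$ vanishes identically. Thus $\partial_i\psi$ equals $\partial_ig$ or $-\partial_ik$, and Step 2 gives the trichotomy.

If $\psi\ne0$, then $\psi$ is nonconstant, so some $\partial_i\psi$ vanishes nowhere in $\Omega$. ∎

## 5. A Dirichlet face, and symmetric domains

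Say that a $d$-chord *starts* at its lower endpoint.

**Theorem 2.** *Let $\Omega$ be a Lipschitz domain with property* (R). *Let $\Gamma\subset\{x_d=0\}$ be a Borel set of starting points of $d$-chords, of positive $(d-1)$-dimensional measure. Assume:*

> **(D)** If $y=x+te_j$ with $j<d$, $t>0$ and $[x,y]\subset\Omega$, and the $d$-chord through $y$ starts on $\Gamma$, then so does the $d$-chord through $x$.

*Let $\psi>0$ be the first eigenfunction with Dirichlet conditions on $\Gamma$ and Neumann conditions elsewhere. Then each $\partial_i\psi$ is everywhere positive or identically zero, and $\partial_d\psi>0$.*

As usual, the first eigenvalue $\lambda$ is positive and simple, so this describes all its eigenfunctions.

*Proof.* Let $W$ be the space of $v\in L^2(\Omega)$ with $\partial_dv\in L^2(\Omega)$ that vanish at the start of almost every $d$-chord starting on $\Gamma$. It is complete for the norm $\|v\|+\|\partial_dv\|$, since a Cauchy sequence has a subsequence converging in $H^1$ on almost every chord.

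The form domain of the mixed problem is $H^1(\Omega)\cap W$. Indeed, approximation by $C^1(\overline\Omega)$ functions shows that the trace agrees almost everywhere on $\Gamma$ with the limit along the chord.

Repeat Section 3 with two changes. Define $K$ using only *nonnegative* increasing functions. When $i=d$, replace $w'(a)=0$ in (3) by $w(a)=0$ on the chords starting on $\Gamma$. For $i=d$, the operator $T$ then maps into $W$, and (4) holds for $v\in W$.

Lemma 2 remains true. The Green kernels are positive, so $w\ge0$. In particular $w'(a)\ge0$ at a Dirichlet endpoint, and the argument along a chord is unchanged. Across chords, the only new case is that the chord through $y$ starts on $\Gamma$. Then (D) gives $a_0=a_1$ and $u(a_1)=0$, so (6) still holds.

Lemma 3 now holds for $f\in H^1(\Omega)\cap W$, with the same proof. Moreover $Pf\in W$, as a weak limit of elements of $W$.

Thus $g=P\psi$ lies in the form domain and satisfies
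$$\|\nabla g\|^2\le\lambda\langle\psi,g\rangle=\lambda\|g\|^2 .$$
Also $\int g\ge\int\psi>0$, by (2) and $1\in K$. Hence $g$ is a positive multiple of $\psi$, and $\psi\in K$. The argument of Step 2 shows that each $\partial_i\psi$ is positive or identically zero. Finally, $\partial_d\psi\not\equiv0$ because $\psi$ is positive and belongs to $W$. ∎

Condition (D) holds in the following two situations.

**(a) The whole base.** Suppose that $\Omega\subset\{x_d>0\}$ and that $\Gamma$ consists of all starting points in $\{x_d=0\}$. Then (D) follows from $a_0\le a_1$. This $\Gamma$ has full measure in $\partial\Omega\cap\{x_d=0\}$, since it contains every point of that set at which $\partial\Omega$ has a tangent plane.

**(b) A face with non-tangential edges.** Suppose that $\Gamma$ is relatively open in $\{x_d=0\}$, and that $\Omega$ coincides with $\{x_d>0\}$ near each point of $\Gamma$. Suppose also that no point of $\overline\Gamma\setminus\Gamma$ is the centre of a half-ball $B\cap\{x_d>0\}$ contained in $\Omega$. This holds, for example, if the face meets its neighbours at interior angles less than $\pi$.

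To check (D), take $x,y$ as in that condition and put $h=x_d$. For every small $\xi\perp e_d$, the chord through $y+\xi$ starts on $\Gamma$, and $[x,y]+\xi\subset\Omega$. By (5),
$$[x,y]+\xi-se_d\subset\Omega\qquad(0\le s<h).$$
So every point of $[x,y]-he_d$ is the centre of such a half-ball. This segment meets $\Gamma$ and avoids $\overline\Gamma\setminus\Gamma$. It therefore lies in $\Gamma$, which proves (D).

Translations, permutations of coordinates and $x\mapsto-x$ preserve (R). Hence (b) gives [KR, Theorem 1.7] for every flat Dirichlet face that is perpendicular to an axis and has non-tangential edges. The case with no Dirichlet face is Theorem 1. Case (a) gives [KR, Theorem 1.6], as follows.

**Theorem 3.** *Let $\Omega$ be a Lipschitz domain that satisfies the uniform exterior ball condition and is symmetric in every coordinate hyperplane. Suppose that $U=\Omega\cap\mathcal O$ is a lip domain for some open orthant $\mathcal O$, and fix $j$.*

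*Among Neumann eigenfunctions that are odd in $x_j$ and even in the other variables, the one with the smallest eigenvalue, $\psi$, is unique up to a scalar. Each $\partial_i\psi$ is positive, negative or identically zero in $U$. Moreover, $\partial_j\psi$ vanishes nowhere in $\Omega$, so $\psi$ attains its extrema only on $\partial\Omega$.*

*Proof.* We may assume that $j=d$ and $U\subset\{x_d>0\}$. Each point of $\partial U$ lies on $\partial\Omega$ or $\partial\mathcal O$, so $U$ satisfies the uniform exterior ball condition. By Lemma 1, it has property (R).

Reflection identifies the $H^1(\Omega)$ functions of the given parity with the $H^1(U)$ functions vanishing on $\partial U\cap\{x_d=0\}$, and it preserves Rayleigh quotients. Thus $\psi|_U$ is the first mixed eigenfunction, which is unique up to a scalar. Choose it positive. Theorem 2, in case (a), gives the trichotomy and $\partial_d\psi>0$ in $U$.

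Since $\partial_d\psi$ is even in every variable, it is nonnegative throughout $\Omega$. The strong maximum principle makes it positive. ∎

### A counterexample with tangential edges

Let $\gamma(s)=(s-1)_+^2-(-s-1)_+^2$, and put
$$\Omega=\{x\in\mathbb R^2:|x_1|<2,\ \gamma(x_1)<x_2<2\},\qquad\Gamma=[-1,1]\times\{0\}.$$
The function $\gamma$ is nondecreasing, piecewise smooth and $C^{1,1}$. So $\Omega$ is a piecewise smooth lip domain with the uniform exterior ball condition, and $\Gamma$ is a whole flat face. All hypotheses of [KR, Theorem 1.7] hold.

Suppose that the first mixed eigenfunction $\psi>0$ satisfies the trichotomy. Then $\partial_2\psi>0$, since $\psi$ vanishes on $\Gamma$.

If $\partial_1\psi\ge0$, then $\psi(-\tfrac32,t)\le\psi(0,t)\to0$ as $t\downarrow0$. This is impossible, because $(-\tfrac32,0)\in\Omega$.

If $\partial_1\psi<0$, consider the arc $x_2=\gamma(x_1)$, $1<x_1<2$, up to which $\psi$ is smooth. The Neumann condition there reads $\gamma'\,\partial_1\psi=\partial_2\psi$ with $\gamma'>0$, and the signs force $\nabla\psi=0$. So $\psi$ is constant on the arc and larger above it. Since $\psi$ is superharmonic, Hopf's lemma gives a nonzero normal derivative, a contradiction.

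Thus (D) cannot be omitted from Theorem 2. The argument in [KR, Proposition 3.4] uses $H^2$ regularity of mixed eigenfunctions, which the exterior ball condition does not guarantee.

## References

Numbered statements of [KR] refer to its arXiv version.

[A] R. Atar, Invariant wedges for a two-point reflecting Brownian motion and the "hot spots" problem, *Electron. J. Probab.* 6 (2001), no. 18.

[AB1] R. Atar and K. Burdzy, On Neumann eigenfunctions in lip domains, *J. Amer. Math. Soc.* 17 (2004), 243–265.

[AB2] R. Atar and K. Burdzy, A starlike 3-dimensional counterexample to the hot spots conjecture, arXiv:2610.19908.

[Ba] R. Bañuelos, Hot spots on simply connected Lipschitz domains, arXiv:2611.41035.

[BB] R. Bañuelos and K. Burdzy, On the "hot spots" conjecture of J. Rauch, *J. Funct. Anal.* 164 (1999), 1–33.

[BS] H. Brezis and G. Stampacchia, Sur la régularité de la solution d'inéquations elliptiques, *Bull. Soc. Math. France* 96 (1968), 153–180.

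[dDP] J. de Dios Pont, Convex sets can have interior hot spots, preprint, 2024.

[DJYZ] H. Deng, X. Jiang, X. Yang and J. Zou, Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in two-dimensional space forms, arXiv:2611.38451.

[GG] F. Gazzola and H.-C. Grunau, Critical dimensions and higher order Sobolev inequalities with remainder terms, *NoDEA* 8 (2001), 35–44.

[Ho] R. Holley, Remarks on the FKG inequalities, *Comm. Math. Phys.* 36 (1974), 227–231.

[HS] B. Hua and J. Sun, The hot spots conjecture on Gaussian spaces, arXiv:2412.20663.

[KR] J. B. Kennedy and J. Rohleder, On the hot spots conjecture in higher dimensions, arXiv:2410.00816.

[M] J.-J. Moreau, Décomposition orthogonale d'un espace hilbertien selon deux cônes mutuellement polaires, *C. R. Acad. Sci. Paris* 255 (1962), 238–240.

[N] Ş. Nacu, Glauber dynamics on the cycle is monotone, *Probab. Theory Related Fields* 127 (2003), 177–185.

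[O] OpenAI, Strict hot spots and absence of interior critical points on smooth simply connected planar domains, preprint, 2026, github.com/openai/math.

[Ou] E. M. Ouhabaz, Invariance of closed convex sets and domination criteria for semigroups, *Potential Anal.* 5 (1996), 611–625.

[Ro] J. Rohleder, A new approach to the hot spots conjecture, arXiv:2106.05224.

[Y] D.-H. Yang, The hot spots conjecture on a class of domains in $\mathbb R^n$ with $n\ge3$, *Acta Math. Appl. Sin. Engl. Ser.* 27 (2011), 639–646.
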